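\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Int}{\int_0^\infty}

\begin{document}

\title[Critical drift among Poissonian obstacles]{A short proof of the
Kolb--Savov theorem on Brownian motion with critical drift among
Poissonian obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolb and Savov proved that a one-dimensional Brownian motion, conditioned to
survive for a long time among Poissonian obstacles whose intensity equals its
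drift, converges to a mixture of three-dimensional Bessel processes. We give a
short elementary proof. It rests on an exact formula for the joint law of the
minimum of a Brownian path and its final distance from the maximum. The proof
also gives an explicit bound in total variation, which shows that for survival
up to time $t$ the Bessel approximation holds on every initial interval of
length $o(t)$. The same formula yields the other results of Kolb and Savov: the
limit laws of the minimum and of the end point, and the full asymptotic
expansion of the survival probability.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Brownian motion on the line with $X_0=0$, drift $h$ and law $W^h$.
It is killed when it meets a point of an independent Poisson process of
intensity $\nu>0$; see \cite{Sz98} for background on such models. Write $m_t$
and $M_t$ for the minimum and the maximum of $X$ on $[0,t]$, and $C_t=M_t-m_t$
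for the range. A given path survives until time $t$ with probability
$e^{-\nu C_t}$, so conditioning on survival amounts to weighting $W^h$ by this
factor.

Eisele and Lang \cite{EL87} showed that the survival probability undergoes a
phase transition at $|h|=\nu$. For $0<|h|<\nu$, Povel \cite{P95} proved that the
conditioned process converges to a mixture of three-dimensional Bessel
processes. The critical case, which by symmetry we take to be $h=\nu$, concerns
the measures
\begin{equation}\label{eq:Q}
d\Qb^{(h)}_t=\frac{e^{-hC_t}}{\Eb^h[e^{-hC_t}]}\,dW^h .
\end{equation}
It was settled by Kolb and Savov \cite{KS17}. Their main theorem says that
Povel's limit persists at $h=\nu$. They also showed that the end point is of
order $\sqrt t$, whereas the analogous lattice models in higher dimensions are
ballistic at criticality \cite{IV12}.

The argument of \cite{KS17} is the only proof of these results that we know of.
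It requires a long analysis of several theta-like series by Poisson summation
and Mellin transforms. The purpose of this note is to replace that analysis by
one identity: for a Brownian motion without drift and $0<a\le b$,
\begin{equation}\label{eq:intro}
\Pb(-m_t<a,\ M_t-X_t<b)=\Int e^{-t\xi^2/2}\sin(a\xi)\,|\sin(b\xi)|\,\frac{d\xi}{\xi},
\end{equation}
and the probability on the left is symmetric in $a$ and $b$. This probability is
therefore asymptotic to $ab/t$ and never larger than $ab/t$. The main theorem
follows from these two facts by one application of the Markov property.

\subsection{Comparison with earlier work on obstacles and penalizations}

We start as Kolb and Savov do, who in turn follow Povel \cite[p.~226]{P95}. We
remove the drift, write the exponential weight as an integral of indicators, and
use the sine series for Brownian motion killed outside an interval of length
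$c$. The proofs then differ in two places.

The first is the integration over $c$. As Kolb and Savov point out, no finite
set of eigenfunctions dominates at criticality. We keep the distance from the
end point to the upper barrier fixed, and in the $j$-th term we take the
frequency $\xi=\pi j/c$ as the variable of integration. All terms then have the
same integrand up to sign, and the series collapses to a finite sum
$1-1+1-\cdots$.

The second is the passage to the law of the path up to a time $u$. In
\cite{KS17} this needs locally uniform asymptotics and truncations of the
minimum, of $X_u$ and of $c$. We simply discard the constraint on the maximum
before time $u$. This gives only an upper bound, but, as in Scheff\'e's lemma, a
sharp one-sided bound is enough to compare two probability measures.

After the drift is removed, the weight is the product of $e^{hm_t}$ and
$e^{-h(M_t-X_t)}$. Each factor has been studied on its own. Up to reflection,
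the first is a supremum penalization of Roynette, Vallois and Yor \cite{RVY06}.
The second is its time reversal, and its scaling limit is Panzo's Brownian
ascent \cite{Pa19}. Mori, Majumdar and Schehr \cite{MMS20} also integrate sine
series over the length of the interval, in their study of the times of the two
extrema. They find that a walk with two-sided exponential steps has its maximum
at time $0$ and its minimum at the final time $n$ with probability $1/(2n)$,
which is a discrete relative of the estimate $ab/t$. We use none of these
results, and we have not seen \eqref{eq:intro} stated before.

Section~\ref{sec:results} contains the statements. In Section~\ref{sec:proofs}
we prove \eqref{eq:intro} and deduce the results on the survival probability
and the end point. The main theorem is proved in Section~\ref{sec:main}, using
only the notation of Section~\ref{sec:notation} and the computation of
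Section~\ref{sec:spectral}.

\section{Main results}\label{sec:results}

The results below contain Lemma~2.1 and Theorems~2.3, 2.4 and~2.8 of
\cite{KS17}, in the numbering of the arXiv version. The bound \eqref{eq:TV} and
the joint convergence \eqref{eq:joint} go beyond what is stated there.

\subsection{Notation and conventions}\label{sec:notation}

We work on $C([0,\infty))$ with the coordinate process $X$ and its natural
filtration $(\Fc_u)$, and always take $h=\nu>0$. Expectation under $W^h$ is
$\Eb^h$, while $\Pb$ and $\Eb$ refer to Brownian motion from $0$ without drift.
We put
\[
D_t=M_t-X_t,\qquad Z_t=\Eb\bigl[e^{m_t-D_t}\bigr],\qquad \Qb_t=\Qb_t^{(1)} .
\]
The scaling $X\mapsto(hX_{s/h^2})_{s\ge0}$ carries $W^h$ to $W^1$ and
$\Qb^{(h)}_t$ to $\Qb_{h^2t}$. It therefore suffices to give all proofs for
$h=1$. By the Cameron--Martin formula, $dW^1=e^{X_t-t/2}\,d\Pb$ on $\Fc_t$.
Since $X_t-C_t=m_t-D_t$, we obtain
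\begin{equation}\label{eq:CM}
\Eb^h[e^{-hC_t}]=e^{-h^2t/2}Z_{h^2t},\qquad
d\Qb_t=Z_t^{-1}e^{m_t-D_t}\,d\Pb\quad\text{on }\Fc_t .
\end{equation}

\subsection{Asymptotic expansion of the survival probability}

We begin with the normalizing constant in \eqref{eq:Q}.

\begin{lemma}\label{lem:expansion}
For every integer $n\ge0$, as $t\to\infty$,
\[
\Eb^h[e^{-hC_t}]=e^{-h^2t/2}
\left(\sum_{l=0}^n(-1)^l\frac{2^l(l+1)!}{(h^2t)^{l+1}}+O(t^{-n-2})\right).
\]
\end{lemma}

\begin{remark}
In the arXiv version of \cite{KS17} the factor $2^l$ is misprinted as $2^1$.
\end{remark}

\subsection{Limiting behaviour of the minimum and the end point}

The conditioned path starts close to its minimum, ends close to its maximum, and
travels a distance of order $\sqrt t$.

\begin{theorem}\label{thm:end}
Under $\Qb^{(h)}_t$, as $t\to\infty$,
\begin{equation}\label{eq:joint}
\bigl(-m_t,\ M_t-X_t,\ X_t/\sqrt t\,\bigr)\xrightarrow{\ d\ }(E_1,E_2,M_\infty).
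\end{equation}
The three limit variables are independent, $E_1$ and $E_2$ are exponential with
rate $h$, and $M_\infty$ is positive with distribution function
\begin{equation}\label{eq:T}
T(x)=2\sum_{j=1}^\infty(-1)^{j+1}e^{-\pi^2j^2/(2x^2)},\qquad x>0 .
\end{equation}
In particular, $(M_t/\sqrt t,\,X_t/\sqrt t)$ converges in distribution to
$(M_\infty,M_\infty)$.
\end{theorem}

\subsection{The limiting process}

Let $\tilde a$ have density $h^2ae^{-ha}$ on $(0,\infty)$. Given $\tilde a$, let
$R$ be a three-dimensional Bessel process started at $\tilde a$. Denote by
$\Qb^{(h)}_\infty$ the law of $R-\tilde a$, that is, of a Brownian motion from
$0$ conditioned never to reach the random level $-\tilde a$. The main theorem
is the following.

\begin{theorem}\label{thm:main}
As $t\to\infty$, the measures $\Qb^{(h)}_t$ converge weakly to
$\Qb^{(h)}_\infty$ on $C([0,\infty))$, equipped with the topology of locally
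uniform convergence. More precisely, for all $0\le u<t$,
\begin{equation}\label{eq:TV}
\sup_{\Lambda\in\Fc_u}\bigl|\Qb^{(h)}_t(\Lambda)-\Qb^{(h)}_\infty(\Lambda)\bigr|
\le\frac{u+4h^{-2}}{t}.
\end{equation}
\end{theorem}

\begin{remark}
The right-hand side of \eqref{eq:TV} tends to zero whenever $u=o(t)$, so $u$
need not be fixed.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{A spectral computation}\label{sec:spectral}

Apply $e^{-y}=\Int e^{-a}1_{\{y<a\}}\,da$, valid for $y\ge0$, to $y=-m_t$ and to
$y=D_t$ in \eqref{eq:CM}. For $\Lambda\in\Fc_t$ this gives
\begin{equation}\label{eq:layer}
Z_t\,\Qb_t(\Lambda)=\Int\!\!\Int e^{-a-b}\,\Pb(\Lambda,\ -m_t<a,\ D_t<b)\,da\,db .
\end{equation}
We are thus led to study
\[
K_t(a,b)=\Pb(-m_t<a,\ D_t<b).
\]
Let $p^c_t(x,y)$ be the transition density of Brownian motion killed on leaving
$(0,c)$. It is the Gaussian transition density times the probability that the
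Brownian bridge from $x$ to $y$ of duration $t$ stays in $(0,c)$. We use its
classical expansion \cite[Appendix~1]{BS02}
\begin{equation}\label{eq:sine}
p^c_t(x,y)=\frac2c\sum_{j=1}^\infty e^{-\pi^2j^2t/(2c^2)}
\sin\frac{\pi jx}{c}\,\sin\frac{\pi jy}{c},\qquad x,y\in(0,c).
\end{equation}
We also need the square wave $\sigma(y)=(-1)^{\lfloor y/\pi\rfloor}$, $y\ge0$.
It satisfies $\sigma(y)\sin y=|\sin y|$ and
\begin{gather}
2\sum_{1\le j\le y/\pi}(-1)^{j+1}=1-\sigma(y),\label{eq:alt}\\
\lim_{L\to\infty}\Int f(\xi)\,\sigma(L\xi)\,d\xi=0
\qquad\text{for } f\in L^1(0,\infty).\label{eq:RL}
\end{gather}
The second line is the Riemann--Lebesgue lemma for $\sigma$. It holds for step
functions because $\sigma$ has a bounded primitive, and extends to $L^1$ because
$|\sigma|=1$.

\begin{proposition}\label{prop:key}
Let $a,b,t>0$. Put $w=\max(a,b)$ and
$g(\xi)=\xi^{-1}e^{-t\xi^2/2}\sin(a\xi)\sin(b\xi)$. Then, for $w<L<\infty$,
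\begin{equation}\label{eq:keyL}
\Pb(-m_t<a,\ D_t<b,\ X_t+a+b\le L)
=\Int g(\xi)\bigl(\sigma(w\xi)-\sigma(L\xi)\bigr)\,d\xi .
\end{equation}
Moreover,
\begin{equation}\label{eq:key}
K_t(a,b)=\Int g(\xi)\,\sigma(w\xi)\,d\xi .
\end{equation}
In particular, $K_t$ is symmetric and \eqref{eq:intro} holds.
\end{proposition}

\begin{proof}
Condition on $X_t+a+b=c$. The event $\{-m_t<a,\ D_t<b\}$ then says that the path
$a+X$, which runs from $a$ to $c-b$, stays in $(0,c)$ up to time $t$. This is
possible only if $c>w$. Hence the left-hand side of \eqref{eq:keyL} equals
\begin{align*}
\int_w^Lp^c_t(a,c-b)\,dc
&=2\sum_{j=1}^\infty(-1)^{j+1}\int_w^Le^{-\pi^2j^2t/(2c^2)}
\sin\frac{\pi ja}{c}\,\sin\frac{\pi jb}{c}\,\frac{dc}{c}\\
&=2\sum_{j=1}^\infty(-1)^{j+1}\int_{\pi j/L}^{\pi j/w}g(\xi)\,d\xi\\
&=\Int g(\xi)\cdot 2\sum_{w\xi/\pi<j\le L\xi/\pi}(-1)^{j+1}\,d\xi ,
\end{align*}
where we substituted $\xi=\pi j/c$ in the $j$-th term. Both interchanges of sum
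and integral are justified by Fubini's theorem, since the last sum has at most
$L\xi/\pi$ terms and $\xi|g(\xi)|\le e^{-t\xi^2/2}$. Now \eqref{eq:alt} gives
\eqref{eq:keyL}. As $|g(\xi)|\le ab\,\xi e^{-t\xi^2/2}$ is integrable, we may let
$L\to\infty$ and use \eqref{eq:RL} to obtain \eqref{eq:key}.
\end{proof}

For the next two proofs we record the elementary integrals
\begin{equation}\label{eq:moments}
\Int\xi^{2l+1}e^{-t\xi^2/2}\,d\xi=\frac{2^l\,l!}{t^{l+1}},\qquad l=0,1,2,\dots
\end{equation}

\begin{corollary}\label{cor:bounds}
For all $a,b,t>0$,
\[
ab\Bigl(1-\frac{a^2+b^2}{3t}\Bigr)\le tK_t(a,b)\le ab
\qquad\text{and}\qquad 1-\frac4t\le tZ_t\le1 .
\]
\end{corollary}

\begin{proof}
By symmetry assume $a\le b$. Then \eqref{eq:intro} reads
\[
K_t(a,b)=ab\Int pq\,\xi e^{-t\xi^2/2}\,d\xi,\qquad
p=\frac{\sin(a\xi)}{a\xi},\quad q=\frac{|\sin(b\xi)|}{b\xi}.
\]
We have $|p|,|q|\le1$, hence $(1-p)(1-q)\ge0$. Together with
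$\sin y\ge y-y^3/6$ for $y\ge0$, this gives
\[
1\ge pq\ge p+q-1\ge1-\tfrac16(a^2+b^2)\xi^2 .
\]
The bounds on $K_t$ now follow from \eqref{eq:moments}. By \eqref{eq:layer},
$Z_t$ is the integral of $K_t(a,b)$ against $e^{-a-b}\,da\,db$. Since
$\Int ae^{-a}da=1$ and $\Int a^3e^{-a}da=6$, the bounds on $Z_t$ follow.
\end{proof}

\subsection{Proof of Lemma \ref{lem:expansion}}

The function $1-\sigma$ vanishes on $[0,\pi)$ and takes values in $[0,2]$, so
$|1-\sigma(y)|\le y^{2n+2}$ for all $y\ge0$. Replacing $\sigma(w\xi)$ by $1$ in
\eqref{eq:key} therefore causes an error of at most
\[
ab\,(a+b)^{2n+2}\Int\xi^{2n+3}e^{-t\xi^2/2}\,d\xi .
\]
By \eqref{eq:moments}, the integral of this error against $e^{-a-b}\,da\,db$ is
$O(t^{-n-2})$. Using Fubini's theorem and
$\Int e^{-a}\sin(a\xi)\,da=\xi/(1+\xi^2)$, we get
\[
Z_t=\Int\frac{\xi\,e^{-t\xi^2/2}}{(1+\xi^2)^2}\,d\xi+O(t^{-n-2}).
\]
By Taylor's theorem, $(1+\xi^2)^{-2}$ differs from
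$\sum_{l=0}^n(-1)^l(l+1)\xi^{2l}$ by at most $(n+2)\xi^{2n+2}$ for every real
$\xi$. The lemma follows from \eqref{eq:moments} and \eqref{eq:CM}.\qed

\subsection{Proof of Theorem \ref{thm:end}}

Fix $a,b,x>0$. In \eqref{eq:keyL} take $L=x\sqrt t+a+b$, multiply by $t$ and
substitute $\xi=\eta/\sqrt t$. The resulting integrand is bounded in absolute
value by $2ab\,\eta e^{-\eta^2/2}$, and it converges whenever
$x\eta\notin\pi\mathbb Z$. By dominated convergence,
\begin{equation}\label{eq:endlimit}
\lim_{t\to\infty}t\,\Pb(-m_t<a,\ D_t<b,\ X_t\le x\sqrt t)
=ab\Int\eta e^{-\eta^2/2}\bigl(1-\sigma(x\eta)\bigr)\,d\eta=ab\,T(x).
\end{equation}
For the last equality, insert \eqref{eq:alt} and integrate term by term, using
$\int_{\pi j/x}^\infty\eta e^{-\eta^2/2}d\eta=e^{-\pi^2j^2/(2x^2)}$, which is
summable in $j$.

The series \eqref{eq:T} shows that $T$ is continuous and that $T(0+)=0$. By
\eqref{eq:endlimit} it is nondecreasing, and \eqref{eq:RL} applied to the
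integral in \eqref{eq:endlimit} gives $T(\infty)=1$. So $T$ is the distribution
function of a positive random variable.

Now let $A,B>0$ and $\Lambda_t=\{-m_t<A,\ D_t<B,\ X_t\le x\sqrt t\}$. By
\eqref{eq:layer},
\[
tZ_t\,\Qb_t(\Lambda_t)=\Int\!\!\Int e^{-a-b}\,
t\,\Pb(-m_t<a\wedge A,\ D_t<b\wedge B,\ X_t\le x\sqrt t)\,da\,db .
\]
By Corollary~\ref{cor:bounds}, the integrand is at most $ab\,e^{-a-b}$ and
$tZ_t\to1$. Hence \eqref{eq:endlimit} yields
\[
\lim_{t\to\infty}\Qb_t(\Lambda_t)
=T(x)\Int\!\!\Int e^{-a-b}(a\wedge A)(b\wedge B)\,da\,db
=(1-e^{-A})(1-e^{-B})\,T(x).
\]
This proves \eqref{eq:joint}. The last assertion of the theorem follows because
$(M_t-X_t)/\sqrt t\to0$ in probability.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Preliminaries}

The scaling of Section~\ref{sec:notation} carries $\Qb^{(h)}_\infty$ to
$\Qb_\infty:=\Qb^{(1)}_\infty$ and replaces $(u,t)$ by $(h^2u,h^2t)$, so we may
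again take $h=1$. The three-dimensional Bessel process is the Doob transform, by
the function $x\mapsto x$, of Brownian motion killed at $0$; see
\cite[(8.3.2)]{Don07}. That is, if $R$ starts at $a>0$ and $\Lambda\in\Fc_u$,
then $R-a$ belongs to $\Lambda$ with probability
$a^{-1}\Eb[(a+X_u)1_{\Lambda}1_{\{-m_u<a\}}]$. Integrating against $ae^{-a}da$
gives
\begin{equation}\label{eq:Qinf}
\Qb_\infty(\Lambda)=\Int e^{-a}\,\Eb\bigl[(a+X_u)1_\Lambda1_{\{-m_u<a\}}\bigr]\,da,
\qquad\Lambda\in\Fc_u .
\end{equation}

\subsection{Proof of the theorem}

Let $0\le u<t$ and $\Lambda\in\Fc_u$. Under $\Pb$ the process
$X'_s=X_{u+s}-X_u$ is a Brownian motion independent of $\Fc_u$. Define $m'$ and
$D'$ from $X'$ as $m$ and $D$ are defined from $X$. Then
$m_t=\min(m_u,X_u+m'_{t-u})$ and $D_t\ge D'_{t-u}$, so
\[
\{-m_t<a,\ D_t<b\}\subset\{-m_u<a\}\cap\{-m'_{t-u}<a+X_u,\ D'_{t-u}<b\}.
\]
On $\{-m_u<a\}$ we have $a+X_u>0$. Conditioning on $\Fc_u$ and applying
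Corollary~\ref{cor:bounds}, we find
\begin{align*}
\Pb(\Lambda,\ -m_t<a,\ D_t<b)
&\le\Eb\bigl[K_{t-u}(a+X_u,b)\,1_\Lambda1_{\{-m_u<a\}}\bigr]\\
&\le\frac{b}{t-u}\,\Eb\bigl[(a+X_u)1_\Lambda1_{\{-m_u<a\}}\bigr].
\end{align*}
Integrate against $e^{-a-b}\,da\,db$. By \eqref{eq:layer} and \eqref{eq:Qinf},
the result is
\[
(t-u)Z_t\,\Qb_t(\Lambda)\le\Qb_\infty(\Lambda).
\]
Corollary~\ref{cor:bounds} gives $1-tZ_t\le4/t$ and $uZ_t\le u/t$. Therefore
\[
\Qb_t(\Lambda)-\Qb_\infty(\Lambda)\le(1-tZ_t+uZ_t)\,\Qb_t(\Lambda)\le\frac{u+4}{t}.
\]
The same inequality for the complement of $\Lambda$ completes the proof of
\eqref{eq:TV}. In particular the laws of $(X_s)_{s\le u}$ converge for every
fixed $u$, which implies weak convergence on $C([0,\infty))$.\qed

\end{document}
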